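\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\BS}{\mathfrak S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\ZA}{\mathsf A}
\newcommand{\ZY}{\mathsf Y}
\newcommand{\bl}{\mathbf l}
\newcommand{\Par}{\mathcal P}
\newcommand{\pf}{\noindent{Proof:}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\hs}{hs}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\title{Mullineux involution and the blocks\\ of alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

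\begin{document}
\maketitle

\begin{abstract}
We prove the analogue of Turner's conjecture for alternating groups in odd characteristic. Every block, of arbitrary defect, is derived equivalent to a Turner double or to its skew group algebra under the flip of the zigzag quiver. For RoCK blocks with self-conjugate core this is a Morita equivalence, and we determine the whole decomposition matrix in terms of classical Schur algebras. Whenever a multiplicity is shared unequally between the halves of a Mullineux-fixed module, the shares are $u(u+1)/2$ and $u(u-1)/2$, where the numbers $u$ are read off from a spin block of half the weight. We also classify the simple modules in these blocks which extend themselves. For the double covers we show that spaces of self-extensions can have any dimension.
\end{abstract}

\section{Introduction}

Let $p=2\ell+1$ be an odd prime and let $k$ be an algebraically closed field of characteristic $p$. Tensoring with the sign representation permutes the simple $k\BS_n$-modules, and the resulting permutation of their labels is the Mullineux involution. A fixed module splits into two halves over the alternating group $A_n$, and so does an ordinary character with self-conjugate label. Clifford theory does not say how the modular halves are distributed among the ordinary ones. Nor does it give the structure of the blocks of $A_n$ in which splitting occurs, namely those with self-conjugate $p$-core.

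Hu \cite{Hu} showed that the Mullineux-fixed partitions form the crystal of the basic representation of type $A_{2\ell}^{(2)}$. By \cite{BK1}, the same crystal governs the spin representations of $\BS_n$. He asked whether there is a connection behind this, and whether the decomposition matrices of the two families of groups are related \cite[Remarks 3.16 and 3.18]{Hu}.

Much has since been learnt about the neighbouring groups. Each block of $\BS_n$ is derived equivalent to a RoCK block \cite{CR}. RoCK blocks were described by Chuang and Kessar \cite{ChK} in abelian defect. Evseev and Kleshchev \cite{EK2} proved Turner's conjecture \cite{Tu} that in any defect they are Morita equivalent to explicit algebras, the Turner doubles. For spin blocks the same programme was carried out in \cite{KL}, \cite{ELV}, \cite{BK3} and \cite{Kl2}, and decomposition numbers in abelian defect were found in \cite{FKM}. For $A_n$ itself, Marcus \cite{Ma} proved Brou\'e's conjecture, which covers abelian defect, and Brunat and Gramain \cite{BG} constructed perfect isometries. Paget \cite{Pa} computed the Mullineux involution on the labels in a RoCK block. To our knowledge, no description was available for blocks of $A_n$ with self-conjugate core and non-abelian defect groups.

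This paper supplies that description and uses it to address Hu's questions. The main step is to identify the sign automorphism of a RoCK block with the diagram automorphism $\tau$ of the Turner double $T$. It follows that the RoCK blocks of $A_n$ with self-conjugate core are Morita equivalent to $kT\rtimes\tau$ (Theorem \ref{morita}), and that all blocks with self-conjugate core and positive weight are derived equivalent to such an algebra (Theorem \ref{derived}). The fixed points of $\tau$ on the zigzag algebra form the Brauer tree superalgebra of the spin theory. From this we recover the graded Cartan matrix of a spin RoCK block of weight $d$ from an alternating RoCK block of weight $2d$ (Theorem \ref{cartan}). We then compute the decomposition matrix of the latter (Theorem \ref{dec}), and prove that the part of it which Clifford theory leaves open is the same for the two blocks (Theorem \ref{spin}). Finally, we determine the self-extensions of the simple modules in both kinds of block (Theorems \ref{extalt} and \ref{extspin}).

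None of these results restricts the defect group. Only Theorem \ref{derived} concerns all blocks: we do not compute decomposition numbers or extensions outside the RoCK blocks.

\section{Preliminaries}

This section collects what we need on Clifford theory, generalized Schur algebras and RoCK blocks. For a ring $R$ we write $kR=k\otimes_\Z R$. If $\sigma$ is an involution of a $k$-algebra $B$, then $B\rtimes\sigma=B\oplus B\sigma$ is the skew group algebra. The conjugate of a partition $\lam$ is $\lam^t$.
\smallskip

Let $N$ be a subgroup of index $2$ in a finite group $G$. Let $\sigma$ be the automorphism $g\mapsto\sgn(g)g$ of $kG$, and let $B$ be a $\sigma$-stable block. An element of $G\setminus N$ conjugates $(1+\sigma)/2$ to $(1-\sigma)/2$. So truncation by $(1+\sigma)/2$ is a Morita equivalence from $B\rtimes\sigma$ to $B^\sigma=B\cap kN$. If $D\cong D\otimes\sgn$ is simple, its two extensions to $B\rtimes\sigma$ correspond to the two constituents of $D{\downarrow}_N$.

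Let $\chi$ and $\varphi$ run over those ordinary and Brauer irreducible characters in $B$ which split over $N$, with constituents $\chi_\pm$ and $\varphi_\pm$. We have $d_{\chi_-\varphi_\mp}=d_{\chi_+\varphi_\pm}$ and $d_{\chi_+\varphi_+}+d_{\chi_+\varphi_-}=d_{\chi\varphi}$. We call
$$\Delta=(\Delta_{\chi\varphi}),\qquad \Delta_{\chi\varphi}=d_{\chi_+\varphi_+}-d_{\chi_+\varphi_-},$$
the {\it difference matrix} of $B$. All other decomposition numbers of $B^\sigma$ follow from those of $B$ by restriction. The Cartan numbers of $N$ satisfy
\begin{equation}\label{clifford}
c_{\varphi_+\psi_+}-c_{\varphi_+\psi_-}=\sum_\chi\Delta_{\chi\varphi}\Delta_{\chi\psi},
\end{equation}
because a $G$-invariant character of $N$ contains $\psi_+$ and $\psi_-$ equally often.

Let $B_{\rho,w}$ be the block of $k\BS_n$ with core $\rho$ and weight $w$. Blocks of weight zero are matrix algebras, and we always assume $w\geq1$. If $\rho\neq\rho^t$, then $B_{\rho,w}$ is isomorphic to the block of $kA_n$ which it covers. If $\rho=\rho^t$, then $B_{\rho,w}^\sigma$ is a block of $kA_n$ \cite{Ol}.
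\smallskip

Put $J=\{1,\dots,2\ell\}$ and $j^*=p-j$. The {\it zigzag ring} $\ZZ$ is generated by vertex idempotents $e_j$ for $j\in J$ and arrows $a_{ij}\in e_i\ZZ e_j$ for $|i-j|=1$. Paths of length three are zero, and so are paths of length two which are not cycles. All cycles of length two at $j$ equal one element $ce_j$, and $c=\sum_jce_j$. The elements $e_j,a_{ij},ce_j$ form a $\Z$-basis. We grade $\ZZ$ by path length and regard elements of odd degree as odd.

The flip $\tau$ of $\ZZ$ is given by $\tau(e_j)=e_{j^*}$ and $\tau(a_{ij})=a_{i^*j^*}$. It permutes the basis without fixed points, and the orbit sums form a basis of $\ZA:=\ZZ^\tau$. The quiver of $\ZA$ has vertices $1,\dots,\ell$, where $i$ corresponds to $e_{\ell+1-i}+e_{\ell+i}$. It has arrows in both directions between neighbours, and the loop $a_{\ell,\ell+1}+a_{\ell+1,\ell}$ at the vertex $1$. This is the Brauer tree superalgebra $\ZA_\ell$ of \cite{Kl2}, with the grading normalized so that arrows have degree one.

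Let $\ZY$ be $\ZZ$ or $\ZA$, and fix $m>w$. Tensor powers are taken in the super sense, and $x[r]$ is the tensor with $x$ in place $r$ and $1$ elsewhere. Put
$$S^\ZY(m,w)=\bigl(M_m(\ZY)^{\otimes w}\bigr)^{\BS_w}.$$
Let $T^\ZY(m,w)$ be the subring generated by the degree zero part and the elements $\widehat x=\sum_rx[r]$ for $x\in M_m(\ZY)$. It has finite index in $S^\ZY(m,w)$ and agrees with it in degrees $0$ and $1$ \cite{KM2}. The ring $T^\ZZ(m,w)$ is the {\it Turner double} \cite{EK1}. We write $S=S^\ZZ(m,w)$ and $T=T^\ZZ(m,w)$. The flip $\tau$ acts diagonally on both.

The degree zero part of $T^\ZY(m,w)$ is $\bigoplus\bigotimes_jS(m,w_j)$. Here $j$ runs over the vertices, the sum is over $\sum_jw_j=w$, and $S(m,w_j)$ is the classical Schur algebra. It contains the weight idempotents $\xi_\nu$, where $\nu=(\nu^j_r)$, $1\le r\le m$, is an array of non-negative integers with sum $w$. The simple $kT^\ZY(m,w)$-modules are the outer tensor products $L(\lam)=\boxtimes_jL(\lam^j)$, where $\lam=(\lam^j)$ is a multipartition of $w$ and $L(\lam^j)$ has highest weight $\lam^j$. Their characters
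$$\ch_\lam(x)=\sum_\nu\dim\xi_\nu L(\lam)\,x^\nu$$
are linearly independent polynomials in the alphabets $x^j=(x^j_1,\dots,x^j_m)$.

Let $W=\ZZ^{\otimes w}\rtimes\BS_w$ be the super wreath product, with simple transpositions $s_r$. It acts from the right on $M=(\ZZ^m)^{\otimes w}$, and $S=\End_W(M)$ \cite{EK1}. For $b\in J^w$ put $e_b=e_{b_1}\otimes\dots\otimes e_{b_w}$, and let $\nu(b)$ be the weight with $\nu(b)^{b_r}_r=1$ for $r\leq w$. Put $\xi=\sum_b\xi_{\nu(b)}$. Then $\xi M$ is the regular $W$-module, which gives identifications
$$\xi T\xi=\xi S\xi=W,\qquad \xi_{\nu(b)}=e_b,\qquad T\xi=S\xi=M.$$
See \cite[Section 1]{EK2} for $\xi T\xi=W$. The equality $T\xi=M$ follows, since $M$ is generated over $W$ in degree zero.
\smallskip

We view modules for classical Schur algebras as strict polynomial functors. The {\it derivative} $\partial F$ of such a functor sends $V$ to the part of $F(V\oplus k)$ of degree one in $k$. For functors of several variables we write $\partial_j$ for the derivative in the $j$th one.

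The residue of a node $(r,s)$ is $s-r\in\Z/p\Z$. List the addable and removable $i$-nodes of an arbitrary partition from top to bottom, and repeatedly cancel an addable node followed immediately by a removable one. The remaining removable nodes are {\it normal}, and the lowest of them is {\it good}. The next lemma is Kleshchev's branching rule \cite{Kl1} in the language of functors. For this form see \cite{HY} and \cite{HTY}, together with \cite[Proposition 5.20]{CR}.

\begin{lem}\label{branch}
Let $\beta$ be a partition. The head and the socle of $\partial L(\beta)$ are both isomorphic to $\bigoplus_\alpha L(\alpha)$, where $\alpha^t$ runs over the partitions obtained from $\beta^t$ by removing a good node. The dimension of $\End(\partial L(\beta))$ is the number of normal nodes of $\beta^t$.
\end{lem}

Let $R_n$ be the cyclotomic KLR ring of type $A_{p-1}^{(1)}$ and weight $\Lambda_0$ over $\Z$, with its usual generators $e(\mathbf i),y_r,\psi_r$ \cite{BK2}. It has a graded involution
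$$\sigma:\quad e(\mathbf i)\mapsto e(-\mathbf i),\qquad y_r\mapsto-y_r,\qquad\psi_r\mapsto-\psi_r.$$
The divided power idempotent $e(i^{(r)})=\psi_{w_0}y_2y_3^2\cdots y_r^{r-1}e(i^r)$ has equally many factors $\psi$ and $y$. So $\sigma$ sends it to $e((-i)^{(r)})$.

\begin{lem}\label{boys}{\rm(\cite{BM})}
There is an isomorphism $kR_n\cong k\BS_n$ which takes the $e(\mathbf i)$ to the residue idempotents and $\sigma$ to the sign automorphism.
\end{lem}

We use abacus displays with runners $0,\dots,p-1$ and a number of beads divisible by $p$. If $\mu$ has $p$-quotient $(\mu^0,\dots,\mu^{2\ell})$, then $\mu^t$ has $p$-quotient $((\mu^{2\ell})^t,\dots,(\mu^0)^t)$. We call $B_{\rho,w}$ a {\it self-conjugate RoCK block} if $\rho=\rho^t$ and, for $1\le i<p$, runner $i$ of $\rho$ has at least $w-1$ more beads than runner $i-1$. Such blocks exist for all $w$: put $wi$ beads on runner $i$.

Fix such a block, and let $H$ be the summand of $R_n$ with $kH=B_{\rho,w}$. Let $\eps\in H$ be the sum of the $e(\mathbf i)$ whose first $|\rho|$ letters have the residue content of $\rho$. Let $H_\rho$ and $C$ be the images in $\eps H\eps$ of the KLR rings on the first $|\rho|$ strands and on the last $pw$ strands. All three are $\sigma$-stable.

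For $j\in J$, let $\bl^j$ be a word which consists of $0$, then a shuffle of $(1,\dots,j-1)$ with $(p-1,\dots,j+1)$, then $j$. Two choices differ by exchanges of non-adjacent residues. These are realized by invertible crossings of degree zero, so the choice does not affect the results quoted below. We choose the words so that
$$\bl^{j^*}=-\bl^j.$$
Let $\bl^j(r)$ be the word obtained by replacing each letter $i$ of $\bl^j$ by $i^{(r)}$. For a weight $\nu$, the {\it Gelfand--Graev idempotent} $\gamma^\nu\in C$ is the idempotent of the concatenation of the words $\bl^j(\nu^j_r)$, taken in the lexicographic order of the pairs $(r,j)$. Put $\gamma=\sum_b\gamma^{\nu(b)}$.

\begin{lem}\label{EK}{\rm(\cite[Sections 5, 7 and 8]{EK2}, building on \cite{Ev} and \cite{KM1})}

1) We have $\eps(kH)\eps=kH_\rho\otimes kC$, and $kH_\rho$ is a matrix algebra of degree $\dim S^\rho$. The idempotents $\gamma^\nu$ generate $kH$ as a two-sided ideal.

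2) There is a graded isomorphism $W\cong\gamma C\gamma$ with $e_b\mapsto\gamma^{\nu(b)}$. If $b_r=j$, it sends $a_{ij}[r]e_b$ to $\pm\psi_g\gamma^{\nu(b)}$, where $g$ is the permutation of the $r$th group of $p$ strands which turns $\bl^j$ into $\bl^i$. For $r=1$ the sign depends only on $i$ and $j$.

3) After shifting the grading of each $\gamma^\nu C$, there are degree preserving isomorphisms $\gamma^\nu C\gamma\cong\xi_\nu M$ of right $W$-modules. For $\Gamma=\bigoplus_\nu\gamma^\nu C$, the resulting map $\End_C(\Gamma)\to\End_W(M)=S$ is injective, with image $T$.
\end{lem}

The paper \cite{EK2} works with the ordinary wreath product. As in \cite[\S7.2]{EK1}, one passes from it to $W$ by the isomorphism
$$z[r]\mapsto(\zeta[1]\cdots\zeta[r-1])^{\deg z}z[r],\qquad s_re_b\mapsto(-1)^{(b_r-1)(b_{r+1}-1)}s_re_b,$$
where $\zeta=\sum_j(-1)^{j-1}e_j$. Changing the isomorphisms in 3) only conjugates the map to $S$ by a unit of $S_0=T_0$. We may therefore assume that for $\nu=\nu(b)$ they are the ones given by 2).

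Let $f_i^{(r)}$ be the operator on the span of all partitions which adds $r$ nodes of residue $i$ in all possible ways.

\begin{lem}\label{pieri}{\rm(\cite{CT}, \cite{LM}, \cite[Section 6]{EK2})}
Let $\mu$ have core $\rho$ and weight at most $w-r$, and let $\bl^j=(i_1,\dots,i_p)$. Then $f_{i_p}^{(r)}\cdots f_{i_1}^{(r)}\mu$ is the sum of the partitions with core $\rho$ obtained by adding a horizontal strip to $\mu^{j-1}$ and a vertical strip to $\mu^j$, of total size $r$.
\end{lem}

Finally, let $\widetilde\BS_n$ and $\widetilde A_n$ be the double covers. A spin block $\widetilde B$ of $k\widetilde\BS_n$ with $\bar p$-core $\kappa$ and weight $d\geq1$ is a superalgebra, whose even part $\widetilde B^\sigma$ is a block of $k\widetilde A_n$. Its {\it parity} is that of $|\kappa|-h(\kappa)+d$, where $h(\kappa)$ is the number of parts. Spin RoCK blocks are defined in \cite{KL}. They exist for each weight and each parity.

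\begin{lem}\label{kle}{\rm(\cite[Theorem A]{Kl2})}
Let $\widetilde B$ be a spin RoCK block of weight $d$, and let $m\geq d$. If its parity is even, then $\widetilde B$ is Morita superequivalent to $kT^\ZA(m,d)$. If its parity is odd, then $\widetilde B^\sigma$ is Morita equivalent to $kT^\ZA(m,d)$.
\end{lem}

\section{The folded Turner doubles}

We begin with a rigidity property of $T$, which identifies the sign automorphism and leads to Theorems \ref{morita} and \ref{derived}. We then turn to Cartan and decomposition numbers (Theorems \ref{cartan}, \ref{dec} and \ref{spin}), and lastly to self-extensions (Theorems \ref{extalt} and \ref{extspin}).

\begin{lem}\label{rigid}
Let $\theta$ be a graded automorphism of the ring $T$. Suppose that $\theta$ fixes every $\xi_\nu$, stabilizes $\ZZ^{\otimes w}\subseteq\xi T\xi$, and fixes $(ce_\ell)[1]$. Then $\theta$ is conjugation by a unit of $T_0$.
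\end{lem}

\pf We divide the argument into three steps.\smallskip

\noindent{\it Step 1: the arrows.} The ring $\ZZ^{\otimes w}$ is generated by the $e_b$ and the non-zero elements $a_{ij}[r]e_b$. We regard the latter as arrows in direction $r$ of the grid $J^w$, and call them upward if $i=j+1$ and downward otherwise. The degree one part of $e_{b'}\ZZ^{\otimes w}e_b$ is zero or is spanned by one arrow. So $\theta$ multiplies each arrow by a sign.

Arrows in different directions anticommute, and a path formed by two of them is non-zero. Hence the two routes between opposite corners of a square carry the same product of signs. It follows that all upward paths from $(1,\dots,1)$ to $b$ carry the same product $g_b$. Conjugation by $\sum_bg_be_b+(1-\xi)$ satisfies the hypotheses of the lemma. Composing with it, we may assume that $\theta$ fixes all upward arrows.

The squares with one upward and one downward direction now show that the sign of $a_{j,j+1}[r]e_b$ does not depend on $b_q$ for $q\neq r$. The relation $a_{j,j+1}a_{j+1,j}=a_{j,j-1}a_{j-1,j}$ shows that it does not depend on $j$. Call it $t_r$. Then $\theta(c[r])=t_rc[r]$, and $t_1=1$ by hypothesis.\smallskip

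\noindent{\it Step 2: the transpositions.} As $\theta$ is graded, $\theta(s_r)=\sum_{g\in\BS_w}z_gg$ with each $z_g$ in the span of the $e_b$. Applying $\theta$ to $s_rc[q]=c[s_rq]s_r$ gives
$$t_q\,z_g\,c[gq]=t_{s_rq}\,z_g\,c[s_rq]\qquad\text{for all $g$ and $q$.}$$
The elements $c[q]e_b$ are linearly independent. Therefore $z_g=0$ for $g\neq s_r$, and $t_r=t_{r+1}$. Thus all $t_r$ equal $1$, and $\theta$ is the identity on $\ZZ^{\otimes w}$. Consequently $z_{s_r}$ commutes with every arrow. The grid is connected, so $\theta(s_r)=\pm s_r$.

Let $\nu$ be the weight with $\nu^1_1=w$, and let $b=(1,\dots,1)$. The degree zero part of $\xi_\nu Te_b=\xi_\nu Me_b$ is spanned by $x=(v_1e_1)^{\otimes w}$, where $v_1$ is the first basis vector of $\ZZ^m$. Hence $\theta(x)=\pm x$. Since $xs_r=x$, we get $x\theta(s_r)=x$, and so $\theta(s_r)=s_r$.\smallskip

\noindent{\it Step 3: the whole ring.} Now $\theta$ is the identity on $W$. It therefore restricts to a graded automorphism of the right $W$-module $T\xi=M$, that is, to left multiplication by a unit $u\in S_0=T_0$. For $x\in T$ and $v\in M$ we have $\theta(x)uv=\theta(xv)=uxv$. As $M$ is faithful, $\theta(x)=uxu^{-1}$.
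\epf

The next lemma is a form of the Clifford-theoretic descent which Marcus \cite{Ma} used in abelian defect.

\begin{lem}\label{descent}
Let $B$ and $B'$ be finite dimensional $k$-algebras with involutions $\sigma$ and $\sigma'$, and let $B'$ be indecomposable. Let $X$ be a tilting complex of right $B$-modules with $\End(X)=B'$. Suppose that $t:X\to X$ is a $\sigma$-semilinear homotopy equivalence with $txt^{-1}=\sigma'(x)$ for all $x\in B'$. Then $B\rtimes\sigma$ and $B'\rtimes\sigma'$ are derived equivalent. If $X$ is a progenerator, they are Morita equivalent by a functor which lifts $X\otimes_B-$.
\end{lem}

\pf Put $Y=X\otimes_B(B\rtimes\sigma)$. Its restriction to $B$ is isomorphic to $X\oplus X$. By adjunction, $Y$ has no non-zero maps to its non-trivial shifts. It generates the perfect complexes because $X$ does. So $Y$ is a tilting complex, and it is a progenerator if $X$ is.

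Define $\widetilde t\in\End(Y)$ by $v\otimes h\mapsto t(v)\otimes\sigma h$. Adjunction gives $\End(Y)=B'\oplus B'\widetilde t$. The element $\widetilde t$ is invertible and acts on $B'$ as $\sigma'$. Its square $z=t^2$ is a central unit of $B'$ fixed by $\sigma'$. The algebra $k[z]$ is local and $k$ is algebraically closed of odd characteristic, so $z=y^2$ for some $y\in k[z]$. Then $\widetilde ty^{-1}$ is an involution, and $\End(Y)\cong B'\rtimes\sigma'$.
\epf

For a multipartition or a weight $\lam=(\lam^j)_{j\in J}$, put $\lam^*=(\lam^{j^*})_{j\in J}$.

\begin{thm}\label{morita}
Let $B=B_{\rho,w}$ be a self-conjugate RoCK block. There is a Morita equivalence between $B$ and $kT$ under which tensoring with the sign representation becomes twisting by $\tau$. The block $B^\sigma$ of $kA_n$ is Morita equivalent to $kT\rtimes\tau$.
\end{thm}

\pf We identify $\End_C(\Gamma)$ with $T$ by Lemma \ref{EK}, and first construct a $\sigma$-semilinear bijection $t$ of $\Gamma$.

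The idempotent $\sigma(\gamma^\nu)$ belongs to the concatenation of the words $\bl^{j^*}(\nu^j_r)$. At most $w$ of these are non-empty. By giving them distinct increasing row indices, we see that $\sigma(\gamma^\nu)=\gamma^{\nu'}$, where each $(\nu')^j$ is a rearrangement of $(\nu^*)^j$. The bijection $\sigma:\gamma^\nu C\to\gamma^{\nu'}C$ is homogeneous. Its degree is zero, because $\sigma(\gamma)=\gamma$ and both $\gamma^\nu C\gamma$ and $\gamma^{\nu'}C\gamma$ begin in degree zero. Moreover, $\xi_{\nu'}$ and $\xi_{\nu^*}$ are conjugate in $T_0$. So there is a degree preserving $C$-linear isomorphism $\gamma^{\nu'}C\to\gamma^{\nu^*}C$. Let $t$ act on $\gamma^\nu C$ by the composite of these two maps. For $\nu=\nu(b)$ we can take $\nu'=\nu^*$, and we let $t$ act by $\sigma$ itself.

Now $\sigma_T(x)=txt^{-1}$ is a graded automorphism of $T$. It sends $\xi_\nu$ to $\xi_{\nu^*}$, and it agrees with $\sigma$ on $W=\gamma C\gamma$.

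The permutation $g$ which turns $\bl^j$ into $\bl^i$ also turns $\bl^{j^*}$ into $\bl^{i^*}$. As the letters of $\bl^j$ are distinct, the element in Lemma \ref{EK}, 2) does not depend on a reduced expression for $g$. Hence $\sigma$ sends each arrow of $\ZZ^{\otimes w}$ to an arrow, up to sign, and so it stabilizes $\ZZ^{\otimes w}$. In the first factor we have $\sigma(a_{\ell,\ell+1}[1])=\pm a_{\ell+1,\ell}[1]$. Since $\sigma^2=1$, we also have $\sigma(a_{\ell+1,\ell}[1])=\pm a_{\ell,\ell+1}[1]$ with the same sign. Multiplying, we find $\sigma((ce_\ell)[1])=(ce_{\ell+1})[1]$.

Thus Lemma \ref{rigid} applies to $\tau\sigma_T$, which is therefore conjugation by a unit $u$. Replacing $t$ by $tu^{-1}$, we obtain $txt^{-1}=\tau(x)$ for all $x\in T$.

Let $V$ be the simple right $kH_\rho$-module. It has a $\sigma$-semilinear bijection $t_V$, because $kH_\rho$ is a matrix algebra. By Lemma \ref{EK}, 1),
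$$X=(V\otimes k\Gamma)\otimes_{\eps B\eps}\eps B$$
is a progenerator for $B$ with endomorphism algebra $kT$. The semilinear bijection $t_V\otimes t\otimes\sigma$ of $X$ induces $\tau$ on $kT$. Lemmas \ref{boys} and \ref{descent} finish the proof.
\epf

\begin{thm}\label{derived}
Let $\mathcal B$ be a block of $kA_n$ with core $\rho$ and weight $w\geq1$. Then $\mathcal B$ is derived equivalent to $kT^\ZZ(m,w)$ if $\rho\neq\rho^t$, and to $kT^\ZZ(m,w)\rtimes\tau$ if $\rho=\rho^t$. Two such blocks with self-conjugate cores are derived equivalent if and only if their weights are equal.
\end{thm}

\pf The case $\rho\neq\rho^t$ is contained in \cite{CR} and \cite{EK2}. For the other case, by Theorem \ref{morita} it suffices to show that $B_{\rho,w}\rtimes\sigma$ is derived equivalent to $B_{\emptyset,w}\rtimes\sigma$ for every self-conjugate core $\rho$.

The simple reflections $r_i$, $i\in\Z/p\Z$, of the affine Weyl group act on cores. The Rickard complex $\Theta_i$ is a derived equivalence from $B_{\rho,w}$ to $B_{r_i\rho,w}$ \cite[Theorem 6.4]{CR}. These functors satisfy the braid relations up to isomorphism; see \cite[Theorem 6.3]{CaK} and \cite[Theorem 3.9]{HLLY}. In terms of the algebras $kR_n$, the complex $\Theta_i$ is built from divided powers of $i$-induction and $i$-restriction and the adjunction between them. The involution $\sigma$ is compatible with the maps $R_n\to R_{n+1}$, exchanges the residues $i$ and $-i$, and preserves divided powers. So it carries $\Theta_i$ to $\Theta_{-i}$, up to signs in the differentials, which do not affect the isomorphism class. By the braid relations, each of the functors
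$$\Theta_0,\qquad\Theta_i\Theta_{-i}\quad(1\leq i<\ell),\qquad\Theta_\ell\Theta_{\ell+1}\Theta_\ell$$
commutes with twisting by $\sigma$, up to isomorphism. Apply such a functor to the regular module and its semilinear bijection $\sigma$. The result is a pair $(X,t)$ as in Lemma \ref{descent}.

A self-conjugate core $\rho\ne\emptyset$ has a removable $i$-node for some $i$, and then also a removable $(-i)$-node. The longest element of $\langle r_i,r_{-i}\rangle$ takes $\rho$ to a smaller self-conjugate core, and it is lifted by one of the functors above. The claim follows by induction on $|\rho|$.

Finally, the order of a defect group is the largest elementary divisor of the Cartan matrix, and so it is a derived invariant. Here it is the $p$-part of $(pw)!$, which determines $w$.
\epf

For the rest of the paper, $B=B_{\rho,w}$ is a self-conjugate RoCK block. Let $D(\lam)$ be the simple $B$-module with $X\otimes_BD(\lam)\cong L(\lam)$, where $X$ is the progenerator from the proof of Theorem \ref{morita}. Then $D(\lam)\otimes\sgn\cong D(\lam^*)$; compare \cite{Pa}. If $w$ is odd, no simple module splits and the difference matrix is empty.

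Let $\Par(d)$ be the set of $\ell$-multipartitions of $d$. If $w=2d$, the modules which split are the $D(\lam(\beta))$, where
$$\lam(\beta)=(\beta^\ell,\dots,\beta^1,\beta^1,\dots,\beta^\ell),\qquad\beta\in\Par(d).$$
For $\alpha\in\Par(d)$, let $\mu(\alpha)$ be the self-conjugate partition with core $\rho$ and quotient
$$\bigl((\alpha^\ell)^t,\dots,(\alpha^1)^t,\emptyset,\alpha^1,\dots,\alpha^\ell\bigr).$$
The hook Schur function of a partition $\pi$ is $\hs_\pi(x|y)=\sum_{\kappa,\iota}c^\pi_{\kappa\iota}s_\kappa(x)s_{\iota^t}(y)$, where the $c^\pi_{\kappa\iota}$ are the Littlewood--Richardson coefficients.

\begin{dfn}
For $\alpha\in\Par(d)$ put $F_\alpha(x)=\prod_{i=1}^\ell\hs_{\alpha^i}(x^{i+1}|x^i)$, where $x^{\ell+1}$ is the empty alphabet. Define the square matrix $U=(u_{\alpha\beta})$ by
$$F_\alpha(x)=\sum_{\beta\in\Par(d)}u_{\alpha\beta}\ch_\beta(x).$$
\end{dfn}

Thus $u_{\alpha\beta}$ is a sum of products of Littlewood--Richardson coefficients and decomposition numbers of classical Schur algebras. For $p=3$ it is simply the multiplicity of $L(\beta)$ in the Weyl module of highest weight $\alpha^t$. If the variables in $x^i$ are given degree $i$, the lowest term of $F_\alpha$ is $\prod_is_{(\alpha^i)^t}(x^i)$. Decomposition matrices of Schur algebras are unitriangular, so $U$ is invertible over $\Z$.

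The first formula of the next lemma is essentially Turner's \cite{Tu}. We derive it in order to match our labels.

\begin{lem}\label{symdec}
Let $\mu$ be a partition in $B$, and let $x^0$ and $x^p$ be empty. Then
$$\sum_\lam[S^\mu:D(\lam)]\ch_\lam(x)=\prod_{i=0}^{2\ell}\hs_{\mu^i}(x^{i+1}|x^i).$$
If $w=2d$, then $[S^{\mu(\alpha)}:D(\lam(\beta))]=u_{\alpha\beta}^2$ for all $\alpha,\beta\in\Par(d)$.
\end{lem}

\pf The coefficient of $x^\nu$ on the left is $\dim\gamma^\nu S^\mu/\dim S^\rho$. This is the coefficient of $\mu$ in the result of applying to $\rho$ the divided powers $f_i^{(r)}$ along the word of $\gamma^\nu$. By Lemma \ref{pieri} and the Pieri rules, the left side is therefore the coefficient of $\prod_is_{\mu^i}(X_i)$ in
$$\prod_{j\in J}\prod_{r=1}^m\Bigl(\sum_{a\ge0}h_a(X_{j-1})(x^j_r)^a\Bigr)\Bigl(\sum_{a\ge0}e_a(X_j)(x^j_r)^a\Bigr).$$
Here $X_0,\dots,X_{2\ell}$ are infinite alphabets, and $h_a$, $e_a$ are the complete and elementary symmetric functions. The Cauchy identities give the first formula.

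For $\mu=\mu(\alpha)$ the factor with $i=\ell$ is $1$. Since $\hs_{\pi^t}(x|y)=\hs_\pi(y|x)$, the product equals $F_\alpha(x^\ell,\dots,x^1)\,F_\alpha(x^{\ell+1},\dots,x^{2\ell})$. This gives the second formula.
\epf

Let $w=2d$ and put $T'=T^\ZA(m,d)$. The algebra $kT'_0$ is a direct sum of algebras $Q=\bigotimes_{i=1}^\ell kS(m,d_i)$. Among the summands $\bigotimes_jkS(m,w_j)$ of $kT_0$, the $\tau$-stable ones are the algebras $Q\otimes Q$. Here the vertex $i$ corresponds to $\ell+1-i$ in the first factor and to $\ell+i$ in the second, and $\tau$ exchanges the factors.

For $\beta\in\Par(d)$ choose a primitive idempotent $g_\beta\in kT'_0$ with $g_\beta L(\beta)\neq0$. Then $\widetilde g_\beta=g_\beta\otimes g_\beta$ is a $\tau$-fixed primitive idempotent belonging to $L(\lam(\beta))$. Let $c_{\beta\beta'}(v)$ be the graded dimension of $g_\beta(kT')g_{\beta'}$. Let $c^\pm_{\beta\beta'}(v)$ be the graded dimensions of the $\pm1$-eigenspaces of $\tau$ on $\widetilde g_\beta(kT)\widetilde g_{\beta'}$. Conjugating $g_\beta$ by a unit $u$ conjugates $\widetilde g_\beta$ by the $\tau$-fixed unit $u\otimes u$, so none of these depends on the choices.

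By Lemma \ref{kle}, the $c_{\beta\beta'}(v)$ are the graded Cartan numbers of a spin RoCK block of weight $d$. The $c^\pm_{\beta\beta'}(v)$ are the graded Cartan numbers of $kT\rtimes\tau$ for the primitive idempotents $\widetilde g_\beta(1+\tau)/2$ and $\widetilde g_{\beta'}(1\pm\tau)/2$. By Theorem \ref{morita}, these idempotents correspond to the halves of $D(\lam(\beta))$ and $D(\lam(\beta'))$.

\begin{thm}\label{cartan}
Put $\epsilon_\beta=(-1)^{\sum_ii|\beta^i|}$. For all $\beta,\beta'\in\Par(d)$ we have
$$c^+_{\beta\beta'}(v)-c^-_{\beta\beta'}(v)=c_{\beta\beta'}(-v^2),\qquad c_{\beta\beta'}(-1)=\epsilon_\beta\epsilon_{\beta'}\sum_{\alpha\in\Par(d)}u_{\alpha\beta}u_{\alpha\beta'}.$$
\end{thm}

\pf Write each weight idempotent $\xi_\nu$ of $kT'$ as a sum of orthogonal primitive idempotents $g$ of $kT'_0$. Exactly $\dim\xi_\nu L(\beta)$ of them are conjugate to $g_\beta$. Hence
$$\sum_{\beta,\beta'}c_{\beta\beta'}(v)\ch_\beta(x)\ch_{\beta'}(y)=\sum_{\nu,\nu'}\dim_v(\xi_\nu\, kT'\,\xi_{\nu'})\,x^\nu y^{\nu'}.$$
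The right side can be computed over $\mathbb Q$. There $T'$ is isomorphic, as a space graded by degree and weights, to the $d$th supersymmetric power of $M_m(\ZA)$. This has a basis of monomials in the standard basis elements of $M_m(\ZA)$, with no odd element repeated. So the sum is the part of degree $d$ in $x$ of
$$K_v=\prod_{r,s=1}^m\frac{(1+vx^1_ry^1_s)\prod_{|i-i'|=1}(1+vx^i_ry^{i'}_s)}{\prod_{i}(1-x^i_ry^i_s)(1-v^2x^i_ry^i_s)},$$
where $1\leq i,i'\leq\ell$.

Now put $\widetilde\xi_\nu=\xi_\nu\otimes\xi_\nu\in T_0$. The space $\widetilde\xi_\nu(kT)\widetilde\xi_{\nu'}$ is a direct sum of spaces $(g\otimes g')\,kT\,(h\otimes h')$, which are permuted by $\tau$. Only those with $g=g'$ and $h=h'$ contribute to the difference between the dimensions of the two eigenspaces. Since $p$ is odd, this difference is the trace of $\tau$ on the lattice $\widetilde\xi_\nu T\widetilde\xi_{\nu'}$. In terms of graded traces,
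$$\sum_{\beta,\beta'}\bigl(c^+_{\beta\beta'}(v)-c^-_{\beta\beta'}(v)\bigr)\ch_\beta(x)\ch_{\beta'}(y)=\sum_{\nu,\nu'}\operatorname{tr}_v\bigl(\tau\,\big|\,\widetilde\xi_\nu T\widetilde\xi_{\nu'}\bigr)x^\nu y^{\nu'}.$$
Over $\mathbb Q$ we may replace $T$ by the $2d$th supersymmetric power of $M_m(\ZZ)$. The flip permutes the standard basis of $M_m(\ZZ)$ without fixed points. So a monomial contributes to the trace if and only if it is a product of $d$ pairs $z\cdot\tau(z)$. Such a pair has degree $2\deg z$, and $\tau$ multiplies it by $(-1)^{\deg z}$. It can be repeated only if $z$ is even. The pairs correspond to the basis elements $z+\tau(z)$ of $M_m(\ZA)$, with matching weights. Therefore the sum is the part of degree $d$ in $x$ of $K_{-v^2}$. This proves the first identity.

For the second we use the Cauchy identity
$$\sum_\pi\hs_\pi(x|x')\hs_\pi(y|y')=\prod_{r,s}\frac{(1+x_ry'_s)(1+x'_ry_s)}{(1-x_ry_s)(1-x'_ry'_s)}.$$
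Summing over $\ell$-multipartitions of all sizes, it gives
$$\sum_\alpha F_\alpha(x)F_\alpha(y)=\prod_{r,s}\frac{(1-x^1_ry^1_s)\prod_{|i-i'|=1}(1+x^i_ry^{i'}_s)}{\prod_i(1-x^i_ry^i_s)^2}.$$
The substitution $x^i\mapsto(-1)^ix^i$, $y^i\mapsto(-1)^iy^i$ turns this into $K_{-1}$, and it multiplies $\ch_\beta$ by $\epsilon_\beta$.
\epf

Together with Lemma \ref{symdec}, the next theorem gives the whole decomposition matrix of $B^\sigma$. We write $\chi^\mu_\pm$ for the constituents over $A_n$ of the character with self-conjugate label $\mu$.

\begin{thm}\label{dec}
Let $B$ be a self-conjugate RoCK block of weight $2d$. The subscripts $\pm$ can be assigned so that, for all $\alpha,\beta\in\Par(d)$,
$$\begin{aligned}
[\chi^{\mu(\alpha)}_\pm:D(\lam(\beta))_\pm]&=\tfrac12\,u_{\alpha\beta}(u_{\alpha\beta}+1),\\
[\chi^{\mu(\alpha)}_\pm:D(\lam(\beta))_\mp]&=\tfrac12\,u_{\alpha\beta}(u_{\alpha\beta}-1).
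\end{aligned}$$
For every other self-conjugate $\mu$ in $B$, all four multiplicities are equal to $\frac12[S^\mu:D(\lam(\beta))]$.
\end{thm}

\pf Let $D(\lam(\beta))_+$ be the half which corresponds to $\widetilde g_\beta(1+\epsilon_\beta\tau)/2$. By (\ref{clifford}) and Theorem \ref{cartan} at $v=1$, the difference matrix satisfies $\Delta^{\sf T}\Delta=U^{\sf T}U$. Thus $\Delta U^{-1}$ is an integer matrix with orthonormal columns. Up to sign, its columns must be distinct standard basis vectors. So the non-zero rows of $\Delta$ are, up to sign, the rows of $U$, each occurring once.

By Lemma \ref{symdec}, the row of $\Delta$ labelled by $\mu(\alpha)$ satisfies
$$\Delta_{\mu(\alpha),\lam(\beta)}\equiv[S^{\mu(\alpha)}:D(\lam(\beta))]=u_{\alpha\beta}^2\equiv u_{\alpha\beta}\pmod2.$$
Since $U$ is invertible over $\Z$, its rows are distinct and non-zero modulo $2$. Hence this row of $\Delta$ is, up to sign, the row $\alpha$ of $U$, and all remaining rows of $\Delta$ vanish. We label $\chi^{\mu(\alpha)}_\pm$ so that the sign is $+$. The two multiplicities in question then have sum $u_{\alpha\beta}^2$ and difference $u_{\alpha\beta}$.
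\epf

\begin{thm}\label{spin}
Let $\widetilde B$ be a spin RoCK block of weight $d$ and even parity, and let $B$ be a self-conjugate RoCK block of weight $2d$. After zero rows are deleted and the labels are suitably assigned, the difference matrices of $\widetilde B$ and of $B$ are both equal to $U$.
\end{thm}

\pf For $B$ this is Theorem \ref{dec}. By Lemma \ref{kle}, there is a $\Z/2$-graded progenerator for $\widetilde B$ with endomorphism superalgebra $kT'$. Apply Lemma \ref{descent} to its parity operator. It shows that $\widetilde B\rtimes\sigma$ is Morita equivalent to $kT'\rtimes\pi$, where $\pi$ acts as $(-1)^r$ in degree $r$. Every $g_\beta$ is fixed by $\pi$. So every simple $\widetilde B$-module splits, and its halves correspond to $g_\beta(1\pm\epsilon_\beta\pi)/2$. With these labels, the left side of (\ref{clifford}) is $\epsilon_\beta\epsilon_{\beta'}c_{\beta\beta'}(-1)$. By Theorem \ref{cartan} we again have $\Delta^{\sf T}\Delta=U^{\sf T}U$, and the first paragraph of the preceding proof applies.
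\epf

\begin{rem}\rm
In \cite[Remark 3.18]{Hu}, the proposal was to embed the spin decomposition matrices in those of the alternating groups, using the bijection $\widetilde\eta$ of that paper on rows and its bijection $\eta$ on columns. This cannot hold literally. The strict partition $(\ell+1)$ labels a spin character of defect zero, but its images under $\widetilde\eta$ and $\eta$ have sizes $p$ and $p+2$. Theorems \ref{cartan} and \ref{spin} give the relation which does hold for RoCK blocks. The doubling of the weight reflects the fact that folding sends the null root of $A_{2\ell}^{(2)}$ to twice the null root of $A_{2\ell}^{(1)}$.
\end{rem}

We now turn to extensions. Turner doubles were used in \cite{GKMM} to show that simple modules in RoCK blocks of $\BS_n$ have no self-extensions. The next lemma describes all the spaces $\Ext^1$ between simple modules.

\begin{lem}\label{ext}
Let $\ZY$ be $\ZZ$ or $\ZA$, let $E=kT^\ZY(m,w)$, and let $L,L'$ be simple $E$-modules. Then
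$$\Ext^1_E(L,L')\cong\Ext^1_{E_0}(L,L')\oplus\bigoplus_{j\to i}\Hom(\partial_jL,\partial_iL'),$$
where the sum is over the arrows of $\ZY$.
\end{lem}

\pf In both cases we write $e_j$, $a_{ij}$ and $ce_j$ for the basis elements of $\ZY$, so the loop of $\ZA$ is $a_{11}$. Let $\mathbf e_{rs}$ be the matrix units.

We first show that the subalgebra $E'$ generated by $E_0$ and $E_1$ is all of $E$. It is enough to show that $E'$ contains $\widehat x$ for $x=ce_j\mathbf e_{rs}$. The map $x\mapsto\widehat x$ preserves supercommutators. For an arrow $a_{ij}$ we have
$$\begin{aligned}
{}[a_{ji}\mathbf e_{rr},a_{ij}\mathbf e_{rs}]&=ce_j\mathbf e_{rs}&&\text{for $r\neq s$},\\
[a_{ji}\mathbf e_{rs},a_{ij}\mathbf e_{sr}]&=ce_j\mathbf e_{rr}+ce_i\mathbf e_{ss}&&\text{for all $r,s$}.
\end{aligned}$$
The first identity settles the case $r\ne s$. Let $h_{j,r}=\widehat x$ for $x=ce_j\mathbf e_{rr}$. The second identity shows that $h_{j,r}+h_{i,s}\in E'$ whenever an arrow joins $i$ and $j$. Let $\nu$ be a weight. As $m>w$, some $\nu^j_r$ is zero, and then $h_{j,r}\xi_\nu=0$. The quiver is connected, so $h_{i,s}\xi_\nu\in E'$ for all $i$ and $s$. Summing over $\nu$ gives $E'=E$.

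Thus $E_{\geq2}$ is the square of $E_{\geq1}$. On any extension of $L$ by $L'$, the ideal $E_{\geq1}$ kills $L'$ and has image in $L'$, so $E_{\geq2}$ acts as zero. Such an extension therefore amounts to an extension of $E_0$-modules together with an $E_0$-homomorphism $E_1\otimes_{E_0}L\to L'$.

Let $V=(V_j)$ with each $V_j=k^m$, and put $\Hom(V',V)=\bigoplus_j\Hom(V'_j,V_j)$. Writing $\Gamma^r$ for divided powers, we have $E_0=\Gamma^w\Hom(V,V)$ and
$$E_1=\bigoplus_{j\to i}\Gamma^{w-1}\Hom(V,V)\otimes\Hom(V_j,V_i).$$
We claim that tensoring a functor $F$ with the summand for $j\to i$ gives $V_i\otimes\partial_jF$. If $F$ is the projective functor $\Gamma^w\Hom(V',-)$, both are naturally isomorphic to $\Gamma^{w-1}\Hom(V',V)\otimes(V'_j)^*\otimes V_i$. Both are right exact in $F$, so the claim holds in general. Finally, the adjunction between direct sum and diagonal gives $\Hom(V_i\otimes\partial_jL,L')\cong\Hom(\partial_jL,\partial_iL')$.
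\epf

\begin{thm}\label{extalt}
Let $B$ be a self-conjugate RoCK block, and let $D$ be a simple constituent of $D(\lam){\downarrow}_{A_n}$. Then $\Ext^1_{A_n}(D,D)\neq0$ if and only if both of the following hold:

1) $\lam^j=\lam^{p-j}$ for $1\leq j<\ell$;

2) one of $(\lam^\ell)^t$ and $(\lam^{\ell+1})^t$ is obtained from the other by removing a good node.

\noindent In that case the space is one-dimensional.
\end{thm}

\pf Schur algebras are quasi-hereditary, so their simple modules have no self-extensions. By the K\"unneth formula, $\Ext^1_{kT_0}(L(\lam),L(\kappa))$ can therefore be non-zero only if $\lam$ and $\kappa$ differ in exactly one component. For an arrow $j\to i$ of $\ZZ$, the space $\Hom(\partial_jL(\lam),\partial_iL(\kappa))$ is zero unless $\lam$ and $\kappa$ differ exactly in the components $i$ and $j$. It is then
\begin{equation}\label{two}
\Hom(\partial L(\lam^j),L(\kappa^j))\otimes\Hom(L(\lam^i),\partial L(\kappa^i)).
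\end{equation}
In particular, Lemma \ref{ext} gives $\Ext^1_{\BS_n}(D(\lam),D(\lam))=0$. If $\lam=\lam^*$, then $D$ induces to $D(\lam)$, and Shapiro's lemma gives $\Ext^1_{A_n}(D,D)=0$. Condition 2) fails in this case, as it should.

If $\lam\neq\lam^*$, then $D$ induces to $D(\lam)\oplus D(\lam^*)$. So
$$\Ext^1_{A_n}(D,D)\cong\Ext^1_{kT}(L(\lam),L(\lam^*)).$$
The set of components in which $\lam$ and $\lam^*$ differ is stable under $j\mapsto j^*$. It cannot have one element, and if it consists of two neighbours it is $\{\ell,\ell+1\}$. So the space vanishes unless 1) holds. In that case at most one arrow contributes, namely the arrow $j\to i$ with $\{i,j\}=\{\ell,\ell+1\}$ and $|\lam^j|=|\lam^i|+1$. For it, (\ref{two}) becomes
$$\Hom(\partial L(\lam^j),L(\lam^i))\otimes\Hom(L(\lam^i),\partial L(\lam^j)).$$
The theorem now follows from Lemma \ref{branch}.
\epf

\begin{thm}\label{extspin}
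Let $\widetilde B$ be a spin RoCK block of weight $d$. Let $G=\widetilde\BS_n$ if its parity is even, and $G=\widetilde A_n$ if its parity is odd. For $\beta\in\Par(d)$, let $\widetilde D(\beta)$ be the simple $kG$-module which corresponds to $L(\beta)$ under Lemma \ref{kle}. Then
$$\dim\Ext^1_G(\widetilde D(\beta),\widetilde D(\beta))=\#\{\text{normal nodes of }(\beta^1)^t\}.$$
For each odd $p$, and in each of the two families of double covers, every positive integer occurs as the dimension of the space of self-extensions of a simple module.
\end{thm}

\pf Apply Lemma \ref{ext} with $\ZY=\ZA$ and $L=L'=L(\beta)$. The first summand is zero, as in the last proof. An arrow with $i\neq j$ contributes nothing, because $\partial_iL$ and $\partial_jL$ have different multidegrees. The loop contributes $\End(\partial L(\beta^1))$, whose dimension is given by Lemma \ref{branch}.

For $r\geq1$, consider the partition $(r(p-1),\dots,2(p-1),p-1)$. Its $r$ removable nodes have residue $-r-1$, and its addable nodes have residue $-r$. So it has exactly $r$ normal nodes. Spin RoCK blocks exist for each weight and each parity, which gives the last assertion.
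\epf

\begin{rem}\rm
By Theorem \ref{extalt}, the RoCK blocks of $A_n$ with self-conjugate core behave in two ways. In even weight they contain split modules and no self-extensions. In odd weight they contain self-extensions and no split modules. Derived equivalences do not preserve simple modules, so Theorem \ref{derived} does not carry Theorems \ref{dec}, \ref{spin} and \ref{extalt} over to the other blocks. It would also be worthwhile to find the analogue of Theorem \ref{cartan} for Hecke algebras at roots of unity of even order, where \cite{Hu} points to the type $D_{\ell+1}^{(2)}$.
\end{rem}

\end{document}
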